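\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[The Herzog--Takayama Resolution is cellular]
{A short proof that the Herzog--Takayama Resolution is cellular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodarzi and, independently, Dochtermann and Mohammadi proved that the Herzog--Takayama resolution of an ideal with a regular linear quotient is supported on a regular cell complex. We give a short and self-contained proof. Each cell is the image of a cube, which yields the differential, and a linear map takes it bijectively onto a simplex, which shows that it is a ball.
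\end{abstract}

\maketitle

\section{Introduction}
\noindent We start with the history of the theorem and an outline of its proof, postponing definitions to Section~\ref{s2}. Background on cellular chains and on cellular resolutions can be found in the books of Hatcher~\cite{Ha} and of Miller and Sturmfels~\cite{MS}.

Bayer, Peeva and Sturmfels~\cite{BPS} and Bayer and Sturmfels~\cite{BS} showed how a cell complex labelled by monomials can encode a free resolution. For ideals with a linear quotient, Batzies and Welker~\cite{BW} obtained the minimal resolution from a CW complex, which need not be regular. For stable ideals, Mermin~\cite{M} and Clark~\cite{C} found regular cell complexes supporting the resolution of Eliahou and Kervaire~\cite{EK}. Herzog and Takayama~\cite{HT} had extended that resolution to all ideals with a \emph{regular linear quotient}, among them the square-free stable and the matroidal ideals. The theorem that their resolution is also supported on a regular cell complex is due to Goodarzi~\cite{G} and to Dochtermann and Mohammadi~\cite{DM}.

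The difficult point is that the cells are balls. Goodarzi attaches a convex geometry to each generator, applies a theorem of Billera, Hsiao and Provan~\cite{BHP} to its lattice of closed sets, and glues the resulting shellable balls by means of PL topology. He then proves exactness by showing that the complex is contractible and that the hypothesis on the ideal survives restriction to a multidegree. Dochtermann and Mohammadi, following Mermin, assemble each cell from simplices indexed by permutations. This calls for an analysis of the degenerate simplices, of affine independence, and of the facets shared by two simplices. Clark's proof for stable ideals rests on an EL-shelling of the face poset.

The purpose of this note is to prove the theorem without any of these steps. We define all the cells at once, as images of cubes. An explicit linear map sends each of them bijectively onto a simplex (Proposition~\ref{ball}), and we read off from it both the boundary and the interior of the cell. The Herzog--Takayama differential, with its signs and its vanishing terms, is then the boundary formula of a cube. The only outside facts we need are that a continuous bijection of compact Hausdorff spaces is a homeomorphism, that a cellular map induces a chain map, and that the Koszul complex on a set of variables is acyclic. In particular we do not assume the theorem of Herzog and Takayama, which is recovered along the way.

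It is the proof, and not the complex, that is new: our cells are made of the same simplices as those in \cite{M,G,DM}. Proposition~\ref{ball} also has antecedents in the theory of convex geometries, which we describe in Remark~\ref{credit}.

\section{Regular Linear Quotients and the Herzog--Takayama Resolution}\label{s2}
\noindent Throughout, $S$ is the polynomial ring over a field $K$ on the ordered set of variables $V=\{x_1<\dots<x_n\}$. For $\sigma\subseteq V$ we put $x_\sigma=\prod_{y\in\sigma}y$. For $y\in\sigma$ we abbreviate $\sigma\setminus\{y\}$ to $\sigma-y$ and put $\alpha(\sigma;y)=|\{z\in\sigma: z<y\}|$.

Let $I$ be a non-zero proper monomial ideal, and fix an order $u_1,\dots,u_m$ of its set $G(I)$ of minimal monomial generators. Put $I_j=\langle u_1,\dots,u_j\rangle$ and $I_0=0$. The \emph{decomposition function} $\g$ assigns to a monomial $w\in I$ the first generator that divides $w$.

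\begin{dfn}
The ideal $I$ has a \emph{linear quotient} for this order if each $I_{j-1}:u_j$ is generated by a set of variables $\q(u_j)$. The linear quotient is \emph{regular} if moreover $\q(\g(yu))\subseteq\q(u)$ whenever $u\in G(I)$ and $y\in\q(u)$.
\end{dfn}

From now on $I$ has a regular linear quotient. We put no condition on the degrees of $u_1,\dots,u_m$. For $u\in G(I)$ and a monomial $a$ we have
\begin{equation}\label{fix}
\g(au)=u\quad\Longleftrightarrow\quad\text{no variable in $\q(u)$ divides $a$},
\end{equation}
because for $u=u_j$ both sides say that $a\notin I_{j-1}:u_j$. Regularity will be used only through the next lemma. It goes back to \cite{EK} for stable ideals, and the argument is essentially that of \cite[Lemma 1.11]{HT}.

\begin{lem}\label{action}
For all monomials $a\in S$ and $w\in I$ we have $\g(aw)=\g(a\,\g(w))$.
\end{lem}
\begin{proof}
First let $a=y$ be a variable, and put $u=\g(w)$ and $v=\g(yu)$. Then $\q(v)\subseteq\q(u)$, by regularity if $y\in\q(u)$ and because $v=u$ otherwise. By \eqref{fix}, no variable in $\q(v)$ divides $w/u$ or $yu/v$. So none divides their product $yw/v$, and \eqref{fix} gives $\g(yw)=v$. The general case follows by induction on the degree:
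\[
\g(ayw)=\g(a\,\g(yw))=\g(a\,\g(yu))=\g(ayu).\qedhere
\]
\end{proof}

\begin{cons}[\cite{HT}]
The \emph{Herzog--Takayama resolution} $\mathbf{F}_I$ is the free $S$-module with a basis element $1$ in homological degree $0$ and, for each $u\in G(I)$ and $\sigma\subseteq\q(u)$, a basis element $f(\sigma;u)$ in homological degree $|\sigma|+1$. One sets $f(\sigma;u)=0$ when $\sigma\not\subseteq\q(u)$. The differential is given by $\partial f(\emptyset;u)=u$ and, for $\emptyset\neq\sigma\subseteq\q(u)$, by
\begin{equation}\label{HT}
\partial f(\sigma;u)=\sum_{y\in\sigma}(-1)^{\alpha(\sigma;y)}
\Bigl(\frac{yu}{\g(yu)}\,f(\sigma-y;\g(yu))-y\,f(\sigma-y;u)\Bigr).
\end{equation}
\end{cons}

A \emph{regular cell complex} $X$ is a finite family of closed topological balls in a Hausdorff space, called cells, such that their interiors are pairwise disjoint and the boundary of each is a union of cells of lower dimension. (A point is its own interior.) Suppose that the vertices of $X$ are labelled by monomials. Label each cell $B$ by the least common multiple $\ell(B)$ of the labels of its vertices, and orient the cells. We then get a complex $\mathbf{F}(X)$ of free $S$-modules, whose basis consists of $1$ in degree $0$ and of the $k$-cells in degree $k+1$. Its differential sends a vertex to its label, and a cell $B$ of positive dimension to
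\[
\sum_{B'}\varepsilon(B,B')\,\frac{\ell(B)}{\ell(B')}\,B',
\]
where $dB=\sum_{B'}\varepsilon(B,B')B'$ is the boundary of $B$ in the integral cellular chain complex. We say that $X$ \emph{supports} $\mathbf{F}(X)$.

\section{Images of Cubes and the Regular Cell Complex They Form}\label{s3}
\noindent We work in two real vector spaces: $\R^V$, with basis vectors $e_y$ for $y\in V$, and $\R^{G(I)}$, with basis vectors $[v]$ for $v\in G(I)$. The \emph{support} of a vector is the set of indices of its non-zero coordinates.

The cube $[0,1]^V$ has vertices $e_\tau=\sum_{y\in\tau}e_y$ for $\tau\subseteq V$. Its standard triangulation consists of the simplices $\conv(e_{\tau_0},\dots,e_{\tau_k})$, where $\tau_0\subset\dots\subset\tau_k$ is a chain of subsets of $V$. This restricts to the standard triangulation on each face. We write $Q_\sigma$ for the face formed by the points with support contained in $\sigma$.

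\begin{cons}\label{cons}
For $u\in G(I)$, let $\varphi_u\colon[0,1]^V\to\R^{G(I)}$ be the map that is affine on each simplex of the standard triangulation and satisfies
\[
\varphi_u(e_\tau)=[\g(x_\tau u)]\qquad\text{for all }\tau\subseteq V.
\]
For $\sigma\subseteq V$ put $B(\sigma,u)=\varphi_u(Q_\sigma)$, and let
\[
X_I=\{B(\sigma,u): u\in G(I),\ \sigma\subseteq\q(u)\}.
\]
The point $B(\emptyset,u)=\{[u]\}$ is labelled by $u$.
\end{cons}

Lemma~\ref{action} gives two identities:
\begin{align}
\varphi_u(e_y+t)&=\varphi_{\g(yu)}(t)\qquad\text{for }t\in Q_{V-y},\label{shift}\\
B(\sigma,u)&=B(\sigma\cap\q(u),u).\label{collapse}
\end{align}
It suffices to check \eqref{shift} at the vertices $t=e_\tau$, where it is the lemma with $w=yu$. For \eqref{collapse}, take $w=x_{\tau\setminus\q(u)}u$. Then $\g(w)=u$ by \eqref{fix}, so $\g(x_\tau u)=\g(x_{\tau\cap\q(u)}u)$. Hence intersecting the members of a chain with $\q(u)$ does not change the image of its simplex.

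Now fix $u\in G(I)$. For $v\in G(I)$, let $D(v)$ be the set of variables that have a larger exponent in $v$ than in $u$. It is empty only for $v=u$. Define a linear map $\pi_u\colon\R^{G(I)}\to\R^V$ by
\[
\pi_u[u]=0,\qquad \pi_u[v]=\frac{e_{D(v)}}{|D(v)|}\quad\text{for }v\neq u.
\]
Let $\Delta_\sigma$ be the simplex with vertices $0$ and $e_y$, $y\in\sigma$.

\begin{prop}\label{ball}
If $\sigma\subseteq\q(u)$, then $\pi_u$ maps $B(\sigma,u)$ homeomorphically onto $\Delta_\sigma$.
\end{prop}
\begin{proof}
Let $\tau\subseteq\sigma$ and $v=\g(x_\tau u)$. Since $v$ divides $x_\tau u$, we have $D(v)\subseteq\tau$, and $v$ divides $x_{D(v)}u$. By \eqref{fix}, $v=u$ only if $\tau=\emptyset$. In particular $\pi_u$ maps the compact set $B(\sigma,u)$ into $\Delta_\sigma$, and it is enough to show that it does so bijectively.

\emph{Surjectivity.} Let $z\in\Delta_\sigma$ have support $\tau$. If $\tau\neq\emptyset$, then $\pi_u[\g(x_\tau u)]$ is a non-negative vector with coordinate sum $1$ and support contained in $\tau$. Subtract from $z$ the largest multiple of it that leaves all coordinates non-negative. The support becomes smaller. Repeating this until nothing is left, we obtain
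\[
z=\sum_i\lambda_i\,\pi_u[\g(x_{\tau_i}u)],
\]
where $\lambda_i>0$ and the $\tau_i$ form a chain of non-empty subsets of $\sigma$. Summing coordinates gives $\sum_i\lambda_i\leq1$. Since $\pi_u\varphi_u(0)=0$, it follows that $z=\pi_u\varphi_u(\sum_i\lambda_ie_{\tau_i})$.

\emph{Injectivity.} Consider a non-zero vector $r=\sum_{i=0}^k\lambda_i[v_i]$, where $\lambda_i>0$ and $v_i=\g(x_{\tau_i}u)$ for a chain $\tau_0\subset\dots\subset\tau_k\subseteq\sigma$. The support of $\pi_u(r)$ is $\rho=\bigcup_iD(v_i)$, and $D(v_k)\subseteq\rho\subseteq\tau_k$. Thus $v_k$ divides $x_\rho u$, which divides $x_{\tau_k}u$. As $v_k$ is the first generator dividing $x_{\tau_k}u$, we get $v_k=\g(x_\rho u)$. So $\pi_u(r)$ determines an element of the support of $r$.

Suppose that two distinct points $p,p'\in B(\sigma,u)$ have the same image. Write $p-p'=r-r'$, where $r$ and $r'$ are non-negative and have disjoint supports. Neither is zero, since $p$ and $p'$ both have coordinate sum $1$. Both have the form just considered, since $\supp r\subseteq\supp p$ and $\supp r'\subseteq\supp p'$. But $\pi_u(r)=\pi_u(r')$, so their supports have a common element, a contradiction.
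\end{proof}

\begin{cor}\label{complex}
$X_I$ is a regular cell complex. Its cells $B(\sigma,u)$, for $u\in G(I)$ and $\sigma\subseteq\q(u)$, are distinct, and $B(\sigma,u)$ has dimension $|\sigma|$ and label $x_\sigma u$.
\end{cor}
\begin{proof}
By Proposition~\ref{ball}, $B(\sigma,u)$ is a ball of dimension $|\sigma|$. Let $\sigma\neq\emptyset$. The same proposition shows that the facet $\Delta_{\sigma-y}$ of $\Delta_\sigma$ corresponds to $B(\sigma-y,u)$. The remaining facet is the one on which the coordinate sum is $1$. For $t\in Q_\sigma$ and $p=\varphi_u(t)$, the coordinate sum of $\pi_u(p)$ is $1-p_u$, where $p_u$ is the coefficient of $[u]$ in $p$. Moreover $p_u=1-\max_y t_y$, because $0$ is the only vertex of $Q_\sigma$ sent to $[u]$. So the remaining facet corresponds to the union of the images of the faces $e_y+Q_{\sigma-y}$. By \eqref{shift}, the boundary of $B(\sigma,u)$ is therefore
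\[
\bigcup_{y\in\sigma}\bigl(B(\sigma-y,u)\cup B(\sigma-y,\g(yu))\bigr).
\]
By \eqref{collapse}, this is a union of members of $X_I$ of lower dimension.

Now let $\sigma\subseteq\q(u)$ be arbitrary and let $p$ be an interior point of $B(\sigma,u)$. Then $p_u>0$ and $\supp\pi_u(p)=\sigma$. No generator $\g(x_\tau u)$ comes after $u$, so $u$ is the last generator in the support of $p$. Hence $p$ determines first $u$ and then $\sigma$, and different pairs $(\sigma,u)$ give disjoint interiors.

Finally, the vertices of $B(\sigma,u)$ have the labels $\g(x_\tau u)$, $\tau\subseteq\sigma$. These divide $x_\sigma u$, they include $u$, and $\lcm(u,\g(yu))=yu$ for $y\in\sigma$. So their least common multiple is $x_\sigma u$.
\end{proof}

For an example, take $I=\langle x^2,xy,y^2,xz,yz,z^2\rangle$, in this order, and $\sigma=\{x,y\}$. The cell $B(\sigma,z^2)$ is a quadrilateral with vertices $z^2,xz,xy,yz$. The map $\pi_{z^2}$ turns it into a triangle by sending $[xy]$ to the midpoint of a side. The cell $B(\sigma,xz)$ is the triangle with vertices $xz,x^2,xy$. Here $\varphi_{xz}$ collapses one side of the square to the point $[x^2]$, and this side accounts for the vanishing term $f(\{y\};x^2)$ in \eqref{HT}.

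\begin{rem}\label{credit}
In the convex geometry on $\q(u)$ defined in \cite{G}, the set $D(\g(x_\tau u))$ consists of the extreme points of $\tau$. Billera, Hsiao and Provan \cite[Theorem 2.1]{BHP} obtain the order complex of the non-empty closed sets of a convex geometry from a simplex, by stellar subdivisions of the faces spanned by such sets. The map $\pi_u$ puts the vertices at the barycentres of these faces, so Proposition~\ref{ball} can be viewed as a coordinate form of their theorem in our setting. The subtraction procedure used for surjectivity is the greedy algorithm of Faigle and Kern~\cite{FK}, as extended to convex geometries by Kashiwabara and Okamoto~\cite{KO}.
\end{rem}

\section{Main Result}
\noindent Two lemmas remain. The first identifies the complex supported on $X_I$, and the second shows that it is a resolution.

\begin{lem}\label{l1}
The cells of $X_I$ can be oriented so that $B(\sigma,u)\mapsto f(\sigma;u)$ identifies $\mathbf{F}(X_I)$ with $\mathbf{F}_I$.
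\end{lem}
\begin{proof}
Regard $[0,1]^V$ as a cell complex whose cells are its faces, oriented by the order of the variables. By \eqref{shift} and \eqref{collapse}, $\varphi_u$ maps each $k$-dimensional face onto a cell of $X_I$ of dimension at most $k$. So $\varphi_u$ is a cellular map, and it induces a map of integral cellular chain complexes. Let $c(\sigma,u)$ be the image of $Q_\sigma$ under this chain map. The boundary of a cube is
\[
dQ_\sigma=\sum_{y\in\sigma}(-1)^{\alpha(\sigma;y)}\bigl((e_y+Q_{\sigma-y})-Q_{\sigma-y}\bigr),
\]
so \eqref{shift} gives
\begin{equation}\label{cube}
d\,c(\sigma,u)=\sum_{y\in\sigma}(-1)^{\alpha(\sigma;y)}\bigl(c(\sigma-y,\g(yu))-c(\sigma-y,u)\bigr).
\end{equation}

If $\sigma\not\subseteq\q(u)$, then $c(\sigma,u)=0$, because $B(\sigma,u)$ has dimension less than $|\sigma|$ by \eqref{collapse}. If $\sigma\subseteq\q(u)$, then $c(\sigma,u)=N\cdot B(\sigma,u)$ for an integer $N$, and we show by induction on $|\sigma|$ that $N=\pm1$. For $\sigma=\emptyset$ we have $N=1$. Otherwise choose $y\in\sigma$. Since $\g(zu)\neq u$ for all $z\in\sigma$, the cell $B(\sigma-y,u)$ occurs on the right of \eqref{cube} only in the term $c(\sigma-y,u)$, so its coefficient there is $\pm1$. Its coefficient on the left is divisible by $N$. Hence $N=\pm1$.

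Orient each cell so that $B(\sigma,u)=c(\sigma,u)$. Then \eqref{cube} is the cellular boundary formula of $X_I$. Inserting the labels from Corollary~\ref{complex} multiplies the two terms in the bracket by $yu/\g(yu)$ and by $y$, respectively, and the result is \eqref{HT}. In both complexes the basis element indexed by $(\emptyset,u)$ is mapped to $u$.
\end{proof}

In particular $\partial^2=0$ in $\mathbf{F}_I$. Once this is known, the mapping cone argument of Herzog and Takayama \cite[Theorem 1.12]{HT} takes only a few lines.

\begin{lem}\label{l2}
$\mathbf{F}_I$ is a minimal free resolution of $S/I$.
\end{lem}
\begin{proof}
Let $F^j$ be the subcomplex spanned by $1$ and the $f(\sigma;u_i)$ with $i\leq j$. Then $F^0=S$ resolves $S/I_0$. Suppose that $F^{j-1}$ resolves $S/I_{j-1}$. By \eqref{HT}, the quotient $F^j/F^{j-1}$ is, up to sign and a shift by one, the Koszul complex on $\q(u_j)$. Its only homology is thus $S/(I_{j-1}:u_j)$, in degree $1$. The connecting homomorphism from this module to $S/I_{j-1}$ is multiplication by $u_j$, which is injective with cokernel $S/I_j$. So $F^j$ resolves $S/I_j$, and by induction $\mathbf{F}_I=F^m$ resolves $S/I$. The resolution is minimal because $yu\notin G(I)$, so that $yu/\g(yu)\neq1$.
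\end{proof}

Corollary~\ref{complex} and Lemmas~\ref{l1} and~\ref{l2} together prove the theorem of \cite{G,DM}.

\begin{thm}
For every monomial ideal $I$ with a regular linear quotient, $X_I$ is a labelled regular cell complex that supports the Herzog--Takayama resolution $\mathbf{F}_I$, and this is the minimal free resolution of $S/I$.\qed
\end{thm}

\end{document}
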